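\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\HH}{{\mathbb H}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\sM}{{\mathcal M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
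\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title[Finiteness and Rigidity for Log Canonical Families]{Finiteness and Rigidity for Families with Log Canonical Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Shafarevich finiteness statement for families of Calabi-Yau varieties cut out by sections of a vector bundle on a fixed manifold, assuming only that the singular fibers are semi-log canonical. The same holds for canonically polarized varieties with an infinitesimal Torelli property. The proof rests on a splitting theorem: a deformation which keeps the degenerate locus fixed splits a trivial factor off the tangent bundle of the parameter space, over the complete base curve. For hypersurfaces in projective bundles we deduce a rigidity criterion and a sharp bound for the number of deformations. For Calabi-Yau hypersurfaces we also find the optimal form of the Yukawa coupling criterion.
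\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

We work over $\C$. We fix a smooth connected projective curve $C$ and a finite set $S\subset C$, and put $C_0=C\setminus S$. A {\it Calabi-Yau manifold} is a projective manifold $X$ of dimension $n\geq 2$ with $K_X$ trivial and $h^i(\sO_X)=0$ for $0<i<n$.

\subsection*{The Shafarevich problem over function fields}

By Par\v sin and Arakelov \cite{Par,Ara}, $C_0$ carries only finitely many non-isotrivial smooth families of curves of a given genus $\geq2$. Their proof has two parts. The families are parameterized by a scheme of finite type ({\it boundedness}), and none of them has a nontrivial deformation over the fixed curve $C_0$ ({\it rigidity}). Boundedness has been extended to higher dimensional fibers (cf. \cite{LTYZ,KL}). Rigidity fails there, and the problem is to find natural classes of families in which finiteness survives.

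\begin{example}[Nonrigid families]\label{TS}
Viehweg and Zuo \cite{VZ1,VZ2} found nonrigid families of hypersurfaces, among them quintic threefolds. They are Thom-Sebastiani sums
$$F_1(x_1,\dots,x_p)+F_2(y_1,\dots,y_q)=0,$$
where $F_1$ moves with the point of $C$, and $F_2$ is a constant form which can be deformed freely. Zuo \cite{Zuo} proposes hypersurfaces as the first test case for a geometric description of nonrigid families.
\end{example}

\begin{example}[Known criteria]\
\begin{enumerate}
\item A deformation produces a flat endomorphism of type $(-1,1)$ of the variation of Hodge structure (cf. \cite{Falt,Pe,Zh}).
\item A family of Calabi-Yau $n$-folds is rigid if its Yukawa coupling $\theta^n$ is not zero (cf. \cite{LTYZ,VZ1}).
\item Zhang \cite{Zh} proved rigidity for Lefschetz pencils of odd dimensional Calabi-Yau varieties, for strongly degenerated families, and for families with a point of maximal unipotent monodromy.
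\item Sun, Yu and Zuo \cite{SYZ} proved it when one singular fiber has only isolated singularities, with concentrated spectrum, and the total space is smooth with trivial relative canonical bundle near that fiber.
\item Chen, Hu, Sun and Zuo \cite{CHSZ} studied the distribution of nonrigid families in moduli spaces, and the rigidity of families through a very general point.
\end{enumerate}
\end{example}

\subsection*{Families with log canonical fibers}

The criteria (3) and (4) ask for a degeneration of a special kind. We allow instead all the singularities which occur in the fibers of a minimal model, isolated or not, and the total space may be singular. Rigidity will come from a positivity property of the family over the complete curve $C$. There are three main results.

\begin{enumerate}
\item[(I)] {\it Let $\sE$ be a vector bundle on a projective manifold $Z$, whose smooth zero loci are Calabi-Yau manifolds. Up to isomorphism over $C_0$, only finitely many non-isotrivial families are defined by morphisms $C\to|\sE|$, are smooth over $C_0$ and have semi-log canonical fibers} (Theorem \ref{finite}). Here $|\sE|$ is the projective space of sections, and the degree of the morphism is not fixed. The theorem also holds for canonically polarized zero loci with an infinitesimal Torelli property. It is false without a hypothesis on the singular fibers, already for pencils of quintics.

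\item[(II)] Consider a family of hypersurfaces of dimension $n$ and degree $d\geq n+2$, defined by a section of a bundle $\sN=\Sym^dE\otimes M$ on $C$. Assume that all fibers have log canonical threshold $>(n+2)/d$, or canonical singularities if $d=n+2$. {\it If $\sN$ is ample, in particular if $E$ is semistable and the family is non-isotrivial, then the family is rigid. If $\sN$ is nef, its deformations have at most $\binom{d+q-1}{d}-q^2$ moduli}, where $q$ is the rank of the slope zero quotient of $E\otimes M^{1/d}$ (Theorem \ref{hyper}). The families of Example \ref{TS} attain this bound.

\item[(III)] {\it A family of Calabi-Yau hypersurfaces of dimension $n\geq3$ is rigid as soon as $\theta^{n-1}\neq0$} (Theorem \ref{yukawa}). The exponent $n-1$ cannot be lowered. The proof also shows that the moduli space of quintic threefolds contains no product of three curves. For this moduli space, that settles a question of \cite{VZ2} on the number of factors.
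\end{enumerate}

The idea behind (I) and (II) is to use the cycles which survive in a singular fiber, rather than the vanishing cycles. Their periods are holomorphic on a full neighborhood of the singular fiber in the parameter space $P$, and a deformation of the family yields a flat endomorphism which preserves them. It follows that the Weil-Petersson product with the direction of the deformation is a holomorphic linear form on $T_P$ along the whole of $C$ (Theorem \ref{split}). An ample bundle admits no such form except zero. Surviving cycles were used to extend period maps by Looijenga and Swierstra \cite{LS}, and the flat endomorphism is the adjoint of the one in criterion (1).

We do not prove that every nonrigid family of hypersurfaces is a Thom-Sebastiani sum. By (II), a non-isotrivial one with mild singular fibers must at least lie in an unstable projective bundle, as these sums do.

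\section{Variations of Hodge Structure over a Product}

By a {\it VHS} we mean a direct summand of the complexification of a polarized $\Z$-variation of Hodge structure, on a smooth connected quasi-projective variety. We identify the flat bundle with the associated Higgs bundle as $C^\infty$ bundles, and write
$$\nabla=\theta+D+\theta^*.$$
Here $\theta$ is the Higgs field, $D$ preserves Hodge types, and $\theta^*$ is the adjoint of $\theta$ for the Hodge metric. The monodromy of a VHS is semisimple, and the Hodge components of a global flat section are flat (cf. \cite[\S4]{Del}, \cite[\S7]{Sch}).

The next lemma is a form of Deligne's tensor decomposition over a product (cf. \cite[\S3]{VZ1}).

\begin{lemma}\label{product}
Let $\V$ be a VHS on $Y\times T$. Let $u$ be tangent to $Y$ at $y$, and $v$ tangent to $T$ at $t$. Let $B\subset\End(\V_{y,t})$ be the linear span of the monodromy of $\pi_1(T,t)$.
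\begin{enumerate}
\item[(a)] $\theta_v$ and $\theta_v^*$ lie in $B$.
\item[(b)] $\theta_u$ commutes with $\theta_v^*$.
\item[(c)] $\theta_v^*$ extends to a flat endomorphism $\tau$ of $\V|_{Y\times\{t\}}$, which has type $(1,-1)$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
The commutant of $B$ consists of the flat endomorphisms of $\V|_{\{y\}\times T}$, and it is spanned by those of pure type. If $a$ is one of these, the three terms of $0=\nabla a=[\theta,a]+Da+[\theta^*,a]$ have different types, so they all vanish. Thus $\theta_v$ and $\theta_v^*$ lie in the double commutant of $B$, which is $B$ by semisimplicity. This is (a).

Likewise $\theta_u$ lies in the span of the monodromy of $\pi_1(Y,y)$. The two fundamental groups commute, and (b) follows. For the same reason $\theta_v^*$ is invariant under $\pi_1(Y,y)$, so it has a flat extension $\tau$. The Hodge components of $\tau$ are flat, and all but the one of type $(1,-1)$ vanish at $y$.
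\end{proof}

We need two more standard facts. The first applies to polarized Calabi-Yau manifolds, to canonically polarized manifolds and to smooth hypersurfaces of degree $\geq3$, whose moduli stacks are separated Deligne-Mumford stacks.

\begin{lemma}\label{constant}
Let $g$ be a family of such manifolds over $Y\times T$, with $Y$ and $T$ smooth and connected. If its Kodaira-Spencer map vanishes in the $T$-directions, then the families $g_t$ over $Y$ are all isomorphic.
\end{lemma}

\begin{proof}
The scheme $\mathrm{Isom}(g,g_{t_0}\times T)$ is finite and unramified over $Y\times T$. The classifying map of $g$ factors locally through $Y$, so this scheme is locally a product in the $T$-directions. Hence the identity section over $Y\times\{t_0\}$ continues along any path in $T$. This gives a holomorphic section over $Y\times\{t\}$, which is algebraic because the scheme is finite over the base.
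\end{proof}

\begin{lemma}[Arakelov inequality]\label{arakelov}
Given $(C,S)$ and integers $m,b$, there are a finite cover $C'\to C$ and a constant $\kappa$ with the following property. Take a smooth projective family over $C_0$ of $m$-folds with $m$-th Betti number $b$, and a smooth projective model $h:Y\to C'$ of its pullback. Then $h_*\omega_{Y/C'}$ is nef of degree at most $\kappa$. The degree is zero only if the Higgs field vanishes on $h_*\omega_{Y/C'}$.
\end{lemma}

\begin{proof}
The local monodromies are quasi-unipotent integral matrices of size $b$. So one cover $C'$ makes them unipotent for all these families. Then $h_*\omega_{Y/C'}$ is the canonical extension of the Hodge bundle $F^m$. It is nef, and its degree is the integral of the curvature form, which is the squared norm of $\theta|_{F^m}$ (cf. \cite{Kaw}). The upper bound is the Arakelov inequality for Hodge bundles \cite{JZ}.
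\end{proof}

\section{A Splitting Theorem}

\begin{definition}\label{system}
Let $P$ be a smooth quasi-projective variety and $\V$ a VHS on a dense open subset $P_0$. We say that $\V$ {\it has enough cycles on $P$} if we are given
\begin{enumerate}
\item a holomorphic vector bundle $\Lambda$ on $P$ extending the smallest nonzero step $F^p$ of the Hodge filtration;
\item an algebraically constructible sheaf $\I$ of $\C$-vector spaces on $P$, with a morphism $\I|_{P_0}\to\V^\vee$;
\item a morphism of sheaves $\Pi:\I\to\Lambda^\vee$ on $P$ which extends the composite $\I|_{P_0}\to\V^\vee\to(F^p)^\vee$, and whose image generates $\Lambda^\vee$ as an $\sO_P$-module.
\end{enumerate}
\end{definition}

For tangent vectors $w,w'$ at a point of $P_0$ we put
$$\langle w,w'\rangle=\tr(\theta_{w'}^*\theta_w\,|\,\Lambda).$$
This Hermitian form is semipositive, and $\langle w,w\rangle=0$ if and only if $\theta_w\Lambda=0$. For Calabi-Yau manifolds it is the Weil-Petersson form.

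\begin{theorem}\label{split}
Assume that $\V$ has enough cycles on $P$. Let $T$ be a smooth connected quasi-projective variety, and $\phi:C\times T\to P$ a morphism with $\phi(C_0\times T)\subset P_0$. There is a dense Zariski open set $T'\subset T$ with the following property. For every $t\in T'$, every vector $v$ tangent to $T$ at $t$ and every $y\in C_0$, there is a homomorphism
$$\eta:\phi_t^*T_P\longrightarrow\sO_C$$
on the complete curve $C$, whose value at $y$ is $w\mapsto\langle w,\phi_*v\rangle$.
\end{theorem}

\begin{proof}
Choose $T'$ so that $\phi^{-1}\I$ is locally constant on $S\times T'$. Apply Lemma \ref{product} to $\phi^*\V$ at $(y,t)$, and let $\tau$ be the flat extension of $\theta_v^*$ to $C_0\times\{t\}$.

{\it Step} 1. We define $\eta$ over $C_0$. Let $w$ be a local section of $\phi_t^*T_P$, and $\omega$ a section of $\Lambda$ on an open subset of $P_0$. By Griffiths transversality, $\nabla_w\omega$ is a section of $\phi_t^*F^{p-1}$. Since $\tau$ has type $(1,-1)$, it maps $F^{p-1}$ into $F^p$ and kills $F^p$. Therefore
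$$A_w(\omega)=\tau(\nabla_w\omega)$$
depends only on the restriction of $\omega$ to the curve, and defines a holomorphic bundle map $A:\phi_t^*T_P\to\mathcal{E}nd(\phi_t^*\Lambda)$ over $C_0$. At $y$ we have $A_w=\theta_v^*\theta_w$. Put $\eta(w)=\tr A_w$. It remains to show that $A$ is holomorphic at every $c\in S$.

{\it Step} 2. Let $\Delta$ be a small disc around $c$. An element $\gamma$ of the stalk $\I_{\phi(c,t)}$ gives a flat section of $\phi_t^*\V^\vee$ over $\Delta^*$. We claim that for each $\gamma$ there is a $\gamma'\in\I_{\phi(c,t)}$ with
\begin{equation}\label{stable}
\gamma\circ\tau=\gamma'\quad\mbox{over }\Delta^*.
\end{equation}
Let $j:C_0\times T\to C\times T$ be the inclusion. The restriction of $\phi^{-1}\I\to j_*\phi^{-1}\V^\vee$ to $\{c\}\times T'$ is a morphism of local systems. For $y'\in\Delta^*$, its target is the subsystem of $\phi^{-1}\V^\vee|_{\{y'\}\times T'}$ fixed by the loop around $c$. So the image of $\I_{\phi(c,t)}$ in the stalk at $(y',t)$ is stable under $\pi_1(T',t)$, which surjects onto $\pi_1(T,t)$. By Lemma \ref{product}(a), $\tau$ is a linear combination of monodromy transformations of $\pi_1(T,t)$ at the point $y$. By flatness it is the same combination at $y'$. This proves the claim.

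{\it Step} 3. Choose $\gamma_1,\dots,\gamma_r\in\I_{\phi(c,t)}$ such that the $\Pi(\gamma_i)$ form a frame of $\Lambda^\vee$ near $\phi(c,t)$, and take $\gamma_i'$ as in (\ref{stable}). These germs are defined on a neighborhood $U$ of $\phi(c,t)$ in $P$, and they give flat sections of $\V^\vee$ on all of $U\cap P_0$. Hence for a section $\omega$ of $\Lambda$ on $U$ we have, over $\Delta^*$,
$$\Pi(\gamma_i)(A_w\omega)=\gamma_i(\tau\nabla_w\omega)=\gamma_i'(\nabla_w\omega)=\partial_w\big(\Pi(\gamma_i')(\omega)\big).$$
The function $\Pi(\gamma_i')(\omega)$ is holomorphic on $U$. So the right hand side is holomorphic at $c$ whenever $w$ is, and $A$ extends over $c$.
\end{proof}

{\bf Remark.} The vector $v$ defines a global section $\phi_*v$ of $\phi_t^*T_P$, and $\eta(\phi_*v)$ is the constant $\langle\phi_*v,\phi_*v\rangle$. If it is not zero, $\phi_*v$ spans a trivial direct summand of $\phi_t^*T_P$.

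\section{The Shafarevich Conjecture in Linear Systems}

Let $Z$ be a projective manifold, $\sE$ a vector bundle on $Z$, and $n=\dim Z-\mathrm{rank}\,\sE\geq1$. Let $|\sE|$ be the space of lines in $H^0(Z,\sE)$. Let $P\subset|\sE|$ be the set of sections whose zero scheme has dimension $n$ and is semi-log canonical. This set is open (cf. \cite{Ko2}). Let $g:\sY\to P$ be the universal zero scheme, and $P_0\subset P$ the set over which it is smooth. We assume:

\begin{enumerate}
\item[$(\ast)$] {\it The fibers $X$ over $P_0$ are Calabi-Yau manifolds; or they are canonically polarized manifolds for which
$$H^1(X,T_X)\to\Hom\big(H^0(X,\Omega^n_X),H^1(X,\Omega_X^{n-1})\big)$$
is injective.}
\end{enumerate}
For Calabi-Yau manifolds this map is an isomorphism.

\begin{proposition}\label{dubois}
The VHS $R^ng_*\C|_{P_0}$ has enough cycles on $P$, with $\Lambda=g_*\omega_{\sY/P}$. The formation of $\Lambda$ commutes with base change.
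\end{proposition}

\begin{proof}
The morphism $g$ is flat and Gorenstein, and its fibers $X$ are Du Bois by \cite{KK}, \cite[Corollary 6.32]{Ko1}. Hence the maps $H^i(X,\C)\to H^i(X,\sO_X)$ are surjective, and the sheaves $R^ig_*\sO_{\sY}$ are locally free and commute with base change \cite{DJ}. By duality $\Lambda^\vee=R^ng_*\sO_{\sY}$. Take $\I=R^ng_*\C$, identified over $P_0$ with its dual by Poincar\'e duality. Take for $\Pi$ the natural map $R^ng_*\C\to R^ng_*\sO_{\sY}$.
\end{proof}

\begin{theorem}\label{finite}
Assume $(\ast)$ and fix $(C,S)$. The non-isotrivial families induced by morphisms $\phi:C\to P$ with $\phi(C_0)\subset P_0$ fall into finitely many isomorphism classes over $C_0$.
\end{theorem}

\begin{proof}
{\it Step} 1. We bound the degree of $\phi$. Take $C'$ and $\kappa$ from Lemma \ref{arakelov}. Let $\phi':C'\to P$ be the composite, and $f:\sX\to C'$ the induced family. The variety $\sX$ is normal and Gorenstein, and it is smooth outside finitely many fibers. By inversion of adjunction \cite[Theorem 4.9]{Ko1}, the pair $(\sX,X_c)$ is log canonical for every fiber $X_c$. So $\sX$ has canonical singularities, and $\phi'^*\Lambda=f_*\omega_{\sX/C'}$ can be computed on a resolution. As the family is non-isotrivial, $(\ast)$ and Lemma \ref{arakelov} give
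$$0<\deg\phi'^*\Lambda\leq\kappa.$$
Since $P$ is open in a projective space, $\det\Lambda=\sO(k)|_P$ for some integer $k$. It follows that $0<\deg\phi^*\sO(1)\leq\kappa$.

{\it Step} 2. The morphisms $\phi:C\to P$ with $\phi(C_0)\subset P_0$ and degree in this range form a constructible subset of a scheme of finite type. By Noetherian induction it suffices to take a smooth connected locally closed subvariety $T$ of this set, and to show that the families in some dense open subset of $T$ are isomorphic.

By the Euler sequence, $\phi_t^*T_P$ is a quotient of a sum of copies of $\phi_t^*\sO(1)$. So it has no nonzero map to $\sO_C$. Theorem \ref{split} and Proposition \ref{dubois} now show that $\langle\phi_*v,\phi_*v\rangle=0$ on $C_0\times T'$ for every $v$ tangent to $T$. By $(\ast)$ the Kodaira-Spencer map vanishes in the $T$-directions, and Lemma \ref{constant} applies.
\end{proof}

\begin{corollary}
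Let $Z$ be a Fano manifold of dimension $\geq3$. Up to isomorphism over $C_0$, the product $Z\times C$ contains only finitely many non-isotrivial flat families of anticanonical divisors which are smooth over $C_0$ and have semi-log canonical fibers.
\end{corollary}

{\bf Remark.} Nodes, canonical singularities and normal crossings are all allowed, in any combination. Step 2 uses only that $\phi_t^*T_P$ has no nonzero map to $\sO_C$. So it applies to very free curves of bounded degree in any smooth parameter space of such varieties.

\section{The Rigidity of Families of Hypersurfaces}

From now on $n\geq2$, $d\geq n+2$ and $\alpha=(n+2)/d$. A {\it family of hypersurfaces} over a variety $Y$ is given by a vector bundle $E$ of rank $n+2$, a line bundle $M$, and a nowhere vanishing section $F$ of
$$\sN=\Sym^dE\otimes M.$$
As in \cite{VZ1}, a {\it deformation} of a smooth family over $Y$ is a smooth family of hypersurfaces over $Y\times T$ which restricts to it at a point $t_0\in T$. We may assume that $T$ is smooth and connected. The {\it number of moduli} of the deformation is the generic rank of its Kodaira-Spencer map in the $T$-directions. The family is {\it rigid} if this number is always zero; all its deformations are then trivial by Lemma \ref{constant}. For a family over $C$, these terms refer to its restriction to $C_0$.

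\begin{definition}
A hypersurface $X\subset\P^{n+1}$ of degree $d$, or its equation, is of {\it lc type} if the pair $(\P^{n+1},\alpha X)$ is log canonical. It is of {\it klt type} if this pair is Kawamata log terminal (for $d>n+2$), or if $X$ has canonical singularities (for $d=n+2$).
\end{definition}

Both conditions are open. For large $d$ they allow very singular, even non-reduced, hypersurfaces.

\subsection*{Milnor fibers}

For a nonzero form $F(x_0,\dots,x_{n+1})$ of degree $d$, consider the smooth affine variety $U_F=\{F=1\}$ and its volume form
$$\omega_F=dx_0\wedge\cdots\wedge dx_{n+1}/dF.$$
Let $\HH_j$ be the part of $H^{n+1}(U_F,\C)$ on which $\zeta\in\mu_d$ acts by $\zeta^{j+n+2}$. For smooth $F$, let $R=\C[x]/(\partial F/\partial x_i)$ be the Jacobian ring. We recall the following from \cite{Ste} and \cite[\S\S1--2]{VZ1}. Over the space of smooth forms, $\HH_j$ is a VHS with Higgs bundle
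\begin{equation}\label{jacobian}
\bigoplus_{k\equiv j \bmod d}R_k,
\end{equation}
and its Higgs field is multiplication by the Kodaira-Spencer class in $R_d$. The smallest step of the Hodge filtration of $\HH_0$ is the line $R_0$, spanned by $\omega_F$.

In a family, a change of the local trivialization of $M$ multiplies $F$ by a unit. This identifies the varieties $U_F$ only up to the action of $\mu_d$. The tensor powers $\HH_j^{\otimes d}$ are unaffected by this ambiguity, so they are defined on the base of every smooth family.

\begin{proposition}\label{milnor}
Let $E$ and $M$ be bundles as above on a smooth quasi-projective variety. Let $P$ be the open set of forms of lc type in the total space of $\sN$. Then $\HH_0^{\otimes d}$ has enough cycles on $P$.
\end{proposition}

\begin{proof}
Suppose first that $E$ and $M$ are trivial. Let $g$ be the smooth family of the $U_F$ over $P$. The sheaf $R^{n+1}g_!\C$ is constructible, with stalks $H_{n+1}(U_F,\C)$. A germ at $F_0$ is given by a compact cycle $\gamma$ in $U_{F_0}$, transported to the nearby fibers. Its period $\int_\gamma\omega_F$ is, up to a constant, the integral of $dx_0\wedge\cdots\wedge dx_{n+1}/(F-1)$ over a fixed tube around $\gamma$. So it is holomorphic in $F$ near $F_0$.

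Some period is nonzero at $F_0$. Indeed, $U_{F_0}$ is a finite \'etale cover of $\P^{n+1}\setminus X_0$, where $X_0=\{F_0=0\}$. The form $\omega_{F_0}^{\otimes d}$ is the pullback of a $d$-canonical form on $\P^{n+1}$ with divisor $-d\alpha X_0$. As $(\P^{n+1},\alpha X_0)$ is log canonical, $\omega_{F_0}$ has logarithmic poles on a normal crossing compactification of $U_{F_0}$. A nonzero logarithmic form is not exact \cite[\S3.2]{Del}.

Thus $\HH_0$ has enough cycles, with $\Lambda$ generated by $\omega_F$ and with $\I$ the corresponding eigensheaf of $R^{n+1}g_!\C$. For general $E$ and $M$, the $d$-th tensor powers of these local data glue.
\end{proof}

For a family of hypersurfaces, let $\sR$ be the cokernel of the map $\mathcal{E}nd(E)\to\sN$ given by the infinitesimal action on $F$. Its fiber at a smooth hypersurface is $R_d$.

\begin{corollary}\label{bound}
Take a family of hypersurfaces of lc type over $C\times T$ which is smooth over $C_0\times T$. For every $t_0\in T$, the number of moduli of this deformation is at most $\dim\Hom(\sR_{t_0},\sO_C)$.
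\end{corollary}

\begin{proof}
The space $\Hom(\sR_t,\sO_C)$ is the zeroth hypercohomology of the complex of bundles $\sN_t^\vee\to\mathcal{E}nd(E_t)^\vee$, so its dimension is upper semicontinuous. Hence we may replace $t_0$ by a general point $t$.

Apply Theorem \ref{split} to the section $\phi=F:C\times T\to P$, and restrict the maps $\eta$ to the vertical subbundle $\sN_t\subset\phi_t^*T_P$. By its construction in Step 1, $\eta$ kills every $w$ with $\theta_w=0$. So it factors through $\sR_t$. At $y$ it is the product with the Kodaira-Spencer class of $v$, for a Hermitian form on $R_d$ which is definite by (\ref{jacobian}). Linearly independent Kodaira-Spencer classes therefore give linearly independent maps $\eta$.
\end{proof}

\subsection*{Extending a deformation over the singular fibers}

A deformation is given only over $C_0\times T$. To apply Corollary \ref{bound} we have to extend it.

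\begin{proposition}\label{extend}
Let $f$ be a family of hypersurfaces of klt type over $C$, smooth over $C_0$. After $T$ is replaced by an \'etale neighborhood of $t_0$, every deformation of $f$ over $C_0\times T$ extends to a family of klt type over $C\times T$ which restricts to $f$ at $t_0$.
\end{proposition}

\begin{proof}
{\it Step} 1. A hypersurface $X$ of klt type is stable in the sense of geometric invariant theory. Otherwise the Hilbert-Mumford criterion gives a monomial valuation with log discrepancy $\leq0$ for $(\P^{n+1},\alpha X)$. There is none, even for $d=n+2$, where the pair is purely log terminal and $X$ is not a hyperplane. So these hypersurfaces form a separated Deligne-Mumford stack $\sM$, whose coarse space $Q$ is open in a projective variety $\overline Q$.

Let $\Omega$ be the standard section of $\omega_{\P^{n+1}}(n+2)$. For $F$ of klt type put
$$\vol(F)=\int_{\P^{n+1}}\frac{|\Omega|^2}{|F|^{2\alpha}}\ \ (d>n+2),\qquad
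\vol(F)=\int_X\Big|\mathrm{Res}\,\frac{\Omega}{F}\Big|^2\ \ (d=n+2).$$
We use three known properties of this finite positive number.
\begin{enumerate}
\item[(i)] For smooth $F$ it is the squared Hodge norm of $\omega_F$, up to a constant. So $\varpi=-dd^c\log\vol$ is a positive multiple of the $(1,1)$-form of $\langle\ ,\ \rangle$.
\item[(ii)] It is continuous along every holomorphic disc of forms of klt type whose general member is smooth. For $d>n+2$ see \cite[Theorem 0.2]{DK}. For $d=n+2$ it follows from \cite[Theorem A]{BJ}, since by inversion of adjunction the central fiber is the only log canonical place.
\item[(iii)] If $\log\vol$ is harmonic on an algebraic curve mapping to $\sM$, then the image of this curve in $Q$ is a point. Indeed, the pairs $(\P^{n+1},\alpha X)$, or the varieties $X$ if $d=n+2$, form a family of klt log Calabi-Yau pairs with effective boundary. Its moduli part has degree $\int\varpi=0$. By Ambro's theorem \cite[Theorem 3.3]{Amb}, the general fibers of such a family are isomorphic.
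\end{enumerate}

{\it Step} 2. Let $c\in S$. We show that the rational map $\mu:C\times T\dashrightarrow\overline Q$ is a morphism at $(c,t_0)$.

By Lemma \ref{product}(b), $\theta_v^*\theta_u\Lambda=\theta_u\theta_v^*\Lambda=0$ for $u$ tangent to $C_0$ and $v$ tangent to $T$. So the closed form $\varpi$ on $C_0\times T$ has no mixed terms, and it is the sum of a form on $C_0$ and a form on $T$. Let $\Delta\times B$ be a small polydisc around $(c,t_0)$, and let $F_s$, $s\in\Delta$, be an equation of $f$. On $\Delta^*\times B$ we have $\varpi=dd^c\rho$, where
$$\rho(s,t)=-\log\vol(F_s)+\rho_T(t)$$
and $\rho_T$ is smooth. By (ii), $\rho$ is continuous on $\Delta\times B$.

Let $\Sigma$ be the closure of the graph of $\mu$. Its fiber over $(c,t_0)$ is connected and contains the point $[F_c]\in Q$. Suppose that $\mu$ is not a morphism at $(c,t_0)$. By Zariski's main theorem, this fiber then contains a curve meeting $Q$. Since $\sM$ has a finite cover by a scheme, there is a smooth alteration of $\Sigma$ on which the preimage $\Sigma'$ of $Q$ lifts to $\sM$. Choose an irreducible curve $\Gamma\subset\Sigma'$ over $(c,t_0)$ which is not contracted in $Q$.

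Near a point of $\Gamma$, choose an equation $F'$ of the family on $\Sigma'$. The function $\psi=\rho+\log\vol(F')$ is pluriharmonic outside the divisor $s=0$. By (ii) it is continuous, hence harmonic, on every disc not contained in this divisor. The Poisson formula on transversal discs shows that $\psi$ is pluriharmonic at the smooth points of the reduced divisor. A pluriharmonic function extends across codimension two, and the extension equals $\psi$ by continuity along discs. Now $\rho$ is constant on $\Gamma$, so $\log\vol(F')$ is harmonic on $\Gamma$. This contradicts (iii).

{\it Step} 3. After shrinking $T$, we have a morphism $C\times T\to Q$. \'Etale locally at $[F_c]$ we can write $\sM=[W/G]$ with $G$ finite. The deformation defines a $G$-cover of $\Delta^*\times B$. This cover is trivial, because its restriction to $\Delta^*\times\{t_0\}$ is. So the normalization in this cover is \'etale near $(c,t_0)$, and it maps to $W$ since $W\to W/G$ is finite. Hence the classifying map extends to $C\times T\to\sM$. Its restriction at $t_0$ is $f$, as $\sM$ is separated. Finally, since $C$ is a curve, a projective bundle on $C\times T$ comes from a vector bundle \'etale locally on $T$.
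\end{proof}

\subsection*{The main theorem for hypersurfaces}

Take a family over $C$ with $\sN$ nef. This means that all Harder-Narasimhan slopes of $E$ are $\geq-(\deg M)/d$. Let $E^+\subset E$ be the part with slopes $>-(\deg M)/d$, and put $q=\mathrm{rank}(E/E^+)$. Then $\sN$ is ample if and only if $q=0$.

\begin{theorem}\label{hyper}
Consider families of hypersurfaces of dimension $n\geq2$ and degree $d\geq n+2$ over $C$ which are smooth over $C_0$.
\begin{enumerate}
\item[(a)] The families with $\sN$ ample and all fibers of lc type fall into finitely many isomorphism classes over $C_0$.
\item[(b)] If $\sN$ is nef and all fibers are of klt type, then every deformation has at most $\binom{d+q-1}{d}-q^2$ moduli. In particular the family is rigid if $q\leq1$.
\item[(c)] A non-isotrivial family with $E$ semistable and all fibers of klt type is rigid.
\end{enumerate}
\end{theorem}

\begin{proof}
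(a) We first bound $\deg\sN$. On a fixed cover of $C$ of degree $d$, the bundle $M$ has a $d$-th root, which we absorb into $E$. Pass further to the cover given by Lemma \ref{arakelov}. If $d=n+2$, then $\det E=f_*\omega_{\sX/C}$ has bounded degree, as in Step 1 of Theorem \ref{finite}.

If $d>n+2$, let $h:Y\to C$ be a resolution of the $d$-fold cyclic cover of $\pi:\P(E)\to C$ branched along the total space $\sX$. In terms of multiplier ideals (cf. \cite{EV}),
$$h_*\omega_{Y/C}=\bigoplus_{i=0}^{d-1}\pi_*\Big(\omega_{\P(E)/C}(i)\otimes\mathcal J\big(\tfrac id\sX\big)\Big).$$
By inversion of adjunction, $\alpha\sX$ plus any fiber of $\pi$ is a log canonical boundary. Over $C_0$ the pair $(\P(E),\alpha\sX)$ is klt, so it is klt everywhere. Hence the summand with $i=n+2$ is $\det E$. All summands are nef, so $\deg E$ is again bounded.

Return to the original curve. We may twist $E$ so that $0\leq\deg M<d$. As $\sN$ is ample of bounded degree, the slopes of $E$ are bounded. So the triples $(E,M,F)$ in question are parameterized by finitely many varieties. For each of them $\Hom(\sR,\sO_C)=0$, because $\sR$ is a quotient of $\sN$. Corollary \ref{bound} and Lemma \ref{constant} give the finiteness.

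(b) By Proposition \ref{extend} and Corollary \ref{bound}, it suffices to bound the dimension of $\Hom(\sR,\sO_C)$. A nonzero map from the nef bundle $\sN$ to $\sO_C$ is surjective. So such a map is determined by its value at one point $y\in C_0$. It kills the image of the ample bundle $E^+\otimes\Sym^{d-1}E\otimes M$. Thus $\Hom(\sR,\sO_C)$ embeds in the dual of the degree $d$ part of $R/(E^+_y)$.

This ring is an Artinian quotient of a polynomial ring in $q$ variables by forms of degree $d-1$. Among these forms there is a regular sequence of length $q$, and it has no linear syzygies. So the degree $d$ part has dimension at most $\binom{d+q-1}{d}-q^2$. This number is zero for $q=0$ and $q=1$.

(c) The bundle $\sN$ is semistable. The discriminant of $F$ is a nonzero section of a line bundle whose degree is a positive multiple of $\deg\sN$. It has a zero, since the moduli space of smooth hypersurfaces is affine and the family is non-isotrivial. So $\deg\sN>0$, the bundle $\sN$ is ample, and (b) applies.
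\end{proof}

\begin{example}[The bound is sharp]\label{sharp}
Let $d\geq5$ and $p+q=n+2$ with $p\geq2$. Pull back a Lefschetz pencil of forms in $p$ variables by a cover $C\to\P^1$ on which $\sO(1)$ becomes $L^d$. Call the result $F_1(x)$, and let $F_2(y)$ be a smooth form in $q$ variables. Then $F_1+F_2$ is a family with $E=L^{\oplus p}\oplus\sO_C^{\oplus q}$ and $M=\sO_C$. The singular points of its fibers have the equation
$$z_1^2+\cdots+z_{p-1}^2+F_2(y)=0.$$
The sum of the weights is $(p-1)/2+q/d>\alpha$, so the fibers are of klt type. Moving $F_2$ gives a deformation with exactly $\binom{d+q-1}{d}-q^2$ moduli.
\end{example}

\begin{example}[Pencils]\label{pencil}
Zhang asks whether a non-isotrivial pencil of quintic threefolds is rigid when it is not a Lefschetz pencil \cite[\S2]{Zh}. By Theorem \ref{hyper}(c), it is rigid if all its members have canonical singularities.

Some hypothesis is necessary, in every dimension and degree. Let $F_1+sG_1$ be a Lefschetz pencil of forms in $n$ variables, with $G_1$ smooth. The pencil
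$$F_1(x)+sG_1(x)+F_2(y_1,y_2)$$
is nonrigid. All its members are of lc type except the cone $G_1(x)=0$, whose log canonical threshold is $n/d$. So the number $(n+2)/d$ in Theorem \ref{hyper}(a) cannot be replaced by $n/d$, and Theorem \ref{finite} fails if $P$ is replaced by $|\sE|$.
\end{example}

\section{Yukawa Couplings and Rigidity}

In this section $d=n+2$, and nothing is assumed about singular fibers. The top degree of the Jacobian ring $R$ is $(n+2)(d-2)=nd$. The cohomology of the Calabi-Yau hypersurface itself involves only the degrees divisible by $d$. We use all the variations $\HH_j$, which gives access to the linear forms. The degree estimate below is of the kind familiar from Noether-Lefschetz theory (cf. \cite{Vo}).

\begin{proposition}\label{ann}
Take a smooth family of Calabi-Yau hypersurfaces over $Y\times T$, and let $R$ be the Jacobian ring at some point. Let $a\in R$ be a nonzero product of $i\geq1$ Kodaira-Spencer classes of vectors tangent to $Y$. Let $b\in R$ be a nonzero product of $j\geq1$ Kodaira-Spencer classes of vectors tangent to $T$. Then $ab\neq0$. If $i+j=n$, then $i=j$.
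\end{proposition}

\begin{proof}
The Higgs field of a tensor power is given by the action of $\End(\HH_k)$ on $\HH_k^{\otimes d}$ by derivations. This is a faithful Lie algebra representation, compatible with adjoints. So Lemma \ref{product}(b), applied to all the $\HH_k^{\otimes d}$, shows that multiplication by $a$ on $R$ commutes with the adjoint of multiplication by $b$. Hence $a$ preserves $\Ann(b)$ and its orthogonal complement.

Let $abr=0$, and write $r=r_1+r_2$ with $r_1\in\Ann(b)$ and $r_2\perp\Ann(b)$. Then $ar_2$ lies in $\Ann(b)$ and is orthogonal to it, so $ar_2=0$. Therefore
\begin{equation}\label{sum}
\Ann(ab)=\Ann(a)+\Ann(b).
\end{equation}
The right hand side is a proper ideal of the local ring $R$, so $ab\neq0$.

Suppose that $i+j=n$. Then $ab$ has the top degree, and every linear form kills it. By (\ref{sum}) there are coordinates $x_1,\dots,x_p,y_1,\dots,y_q$, with $p+q=d$, such that $ax_k=0$ and $by_l=0$ for all $k,l$. As $ab\neq0$, the element $b$ is nonzero in $R/(x_1,\dots,x_p)$. This ring is a quotient of a complete intersection of $q$ forms of degree $d-1$ in $q$ variables, whose top degree is $q(d-2)$. The same holds with $a$ and $b$ exchanged, so
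$$id\leq p(d-2),\qquad jd\leq q(d-2).$$
The left sides and the right sides both add up to $nd$. Thus we have two equalities. It follows that $0<p<d$ and that $d$ divides $2p$. Hence $p=q$ and $i=j$.
\end{proof}

\begin{theorem}\label{yukawa}
Let $f$ be a smooth family of Calabi-Yau hypersurfaces of dimension $n\geq3$ over a smooth connected quasi-projective variety $Y$.
\begin{enumerate}
\item[(a)] If the iterated Higgs field $\theta^{n-1}$ of $R^nf_*\C$ is not zero, then $f$ is rigid.
\item[(b)] If $Y$ is a curve, and the logarithm $N$ of the unipotent part of some local monodromy satisfies $N^{n-1}\neq0$, then $f$ is rigid.
\item[(c)] If $Y$ is a product of $\ell$ varieties of positive dimension and the moduli map is generically finite, then $\ell\leq n-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) At a general point of a nontrivial deformation, Proposition \ref{ann} applies with $i=n-1$ and $j=1$. It gives $n=2$.

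(b) After a base change the monodromy is unipotent. The residue of $\theta$ is then a nonzero multiple of the map induced by $N$ on the graded pieces of the limit Hodge filtration. As $N$ is a morphism of type $(-1,-1)$ of the limit mixed Hodge structure \cite{Sch}, $N^{n-1}\neq0$ implies $\theta^{n-1}\neq0$.

(c) Suppose that $\ell\geq n$. At a general point choose nonzero Kodaira-Spencer classes $u_1,\dots,u_n$ from $n$ different factors. By Proposition \ref{ann} and induction, $u_1\cdots u_{n-1}\neq0$. Applying the proposition to this product and to $u_n$ gives $n=2$.
\end{proof}

\begin{example}
The exponent in (a) is optimal. Consider the nonrigid family
$$x_1^d+\cdots+x_n^d+s(x_1+\cdots+x_n)^d+F_2(y_1,y_2)=0.$$
At $s=0$ its Kodaira-Spencer class is $u=(x_1+\cdots+x_n)^d$. Since $(n-2)d\leq n(d-2)$, we have $u^{n-2}\neq0$ in $\C[x]/(x_1^{d-1},\dots,x_n^{d-1})$. So $\theta^{n-2}\neq0$.
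\end{example}

{\bf Remark.} The general bound for the number of factors is $\ell\leq n$, and Viehweg and Zuo ask whether it can be improved for particular moduli stacks \cite{VZ2}. For quintic threefolds, (c) and Example \ref{TS} show that the exact bound is $2$. By (a), every nonrigid family of quintic threefolds has $\theta^2=0$.

\end{document}
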